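\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Uniform inference in convex regression]{Uniform inference for local parameters in convex regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convex regression, honest confidence interval, local adaptation, persistence exponent, shape constraints}

\begin{abstract}
Deng, Han and Sen proved that the pointwise error of the convex least squares estimator, normalized by the length of the fitted linear piece, has a pivotal limit when the regression function is smooth and not flat to infinite order. We study this statistic in finite samples and without smoothness. For an equally spaced design and errors with finite variance, its worst-case tail probability over all convex functions has exact order $t^{-1/2}$ for the function value and $t^{-1/6}$ for the derivative. The associated confidence intervals are therefore honest at level $1-\delta$ with critical values of order $\delta^{-2}$ and $\delta^{-6}$, and no smaller order suffices. At a fixed level, their lengths have the optimal order at every convex function. For Gaussian errors we also obtain honest inference for the anti-mode. A different normalization, read off the same estimator, keeps a pivotal limit and has uniformly sub-Gaussian tails when the errors do. Finally, we settle two conjectures of Deng, Han and Sen: the limit law of the estimator has the tail exponent they predicted, and their pivotal limit law is not symmetric.
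\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Suppose that we observe
\begin{align}\label{model}
Y_i=f_0(i/n)+\xi_i,\qquad 0\le i\le n,
\end{align}
where $f_0:[0,1]\to\R$ is convex and the errors are i.i.d.\ with mean zero and variance $\sigma^2$. Let $\wh f_n$ be the convex least squares estimator (LSE), interpolated linearly between design points. We want confidence intervals (CIs) for $f_0(x_0)$, for $f_0'(x_0)$ and for the minimizer of $f_0$ that can be computed from $\wh f_n$.

The pointwise rate of $\wh f_n$ was found in \cite{Mam}, and its limit law in \cite{GJWa,GJWb}. Flatter regression functions are treated in \cite{CW,GS}. The limit involves an unknown derivative of $f_0$. Deng, Han and Sen \cite{DHS}, building on the isotonic case \cite{DHZ}, removed this nuisance parameter by using the linear piece $[\wh u,\wh v]$ of $\wh f_n$ that contains $x_0$. Their \emph{locally normalized errors} (LNEs) are
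\begin{align}\label{def:T}
T_n^{(i)}\equiv\sigma^{-1}\sqrt{n(\wh v-\wh u)^{2i+1}}\,\big(\wh f_n^{(i)}(x_0)-f_0^{(i)}(x_0)\big),\qquad i=0,1.
\end{align}
Their main theorem says that $T_n^{(i)}\rightsquigarrow\mathbb L_\alpha^{(i)}$ if $f_0$ is fixed, is $C^\alpha$ near $x_0$, and $\alpha\geq2$ is the first order with $f_0^{(\alpha)}(x_0)\ne0$. The limit depends only on $\alpha$, and has stretched exponential tails uniformly in $\alpha$.

That theorem gives no guarantee at a given sample size. It also excludes functions with a kink, a linear stretch or irregular curvature at $x_0$. Our main result, Theorem \ref{thm:main}, determines what holds under convexity alone. For errors with finite variance and all $t\ge1$,
\begin{align}\label{intro:main}
\sup_{n,f_0,x_0}\Prob\big(|T_n^{(0)}|>t\big)\asymp t^{-1/2},\qquad
\sup_{n,f_0,x_0}\Prob\big(|T_n^{(1)}|>t\big)\asymp t^{-1/6}.
\end{align}
Here $f_0$ is identified with its interpolant at the design points; see Remark \ref{rmk:interp}. So the CIs of \cite{DHS} become honest over all convex functions, in finite samples, after a change of critical values. For small $\delta$, the quantiles of $\mathbb L_\alpha^{(i)}$ are too small for this purpose.

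The exponents have a simple source. Every convex function has a scale $h$ at which bias and noise balance near $x_0$, and the error of the LSE is of order at most $\sigma/\sqrt{nh}$. The fitted piece can be $L$ times longer than $h$ only if an integrated random walk stays below a barrier between the scales $h$ and $Lh$. This has probability of order $L^{-1/4}$, where $1/4$ is Sinai's persistence exponent \cite{Sin}. On that event the LNEs can be as large as $L^{1/2}$ and $L^{3/2}$.

We also prove the following.
\begin{enumerate}
\item The CIs of \cite{DHS} have length of optimal order at each convex function (Theorem \ref{thm:length}). Their CI for the anti-mode can also be made honest when the errors are Gaussian (Theorem \ref{thm:mode}).
\item The polynomial tails in \eqref{intro:main} are due to the normalization. If $\wh v-\wh u$ is replaced by a plug-in estimate of $h$, the limit stays pivotal and sub-Gaussian errors give uniformly sub-Gaussian tails (Theorem \ref{thm:plug}).
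\item The tail bound conjectured in \cite[Remark 4.2]{DHS} holds and is sharp (Theorem \ref{thm:tail}). The symmetry of $\mathbb L_2^{(0)}$ conjectured in \cite[Section 2.2]{DHS} fails (Theorem \ref{thm:asym}).
\end{enumerate}

The function-by-function benchmarks that we use are due to Cai, Low and Xia \cite{CLX}, Cai and Low \cite{CL}, and Cai, Chen and Zhu \cite{CCZ}. These authors attain them in Gaussian models with procedures built for the purpose. The existence of honest adaptive CIs is thus known, and our results concern the LSE and its own intervals. Pointwise adaptation of the monotone LSE was proved by Cator \cite{Cat}. Honest bands and $\ell_2$ balls under shape constraints appear in \cite{Due} and \cite{Bel}, and pivotal LNE limits for additive monotone models appear in \cite{Ren}.

Our proofs test the optimality of the LSE against local perturbations, as in \cite{Mam,GJWb,DFJ}. We turn this method into a deterministic inequality that holds at every scale. We then control the knots by a persistence bound adapted from Dembo, Ding and Gao \cite{DDG}, and by a localized form of the degrees of freedom identity of Meyer and Woodroofe \cite{MW}. We treat only the design \eqref{model}, not the random designs or density models of \cite{DHS}, and we do not compute numerical constants.

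Section \ref{sec:uniform} contains the uniform theory, Section \ref{sec:plug} the new normalization, and Section \ref{sec:tail} the results on limit laws. The proofs are in the appendices.

\subsection{Notation}
The \emph{knots} of $\wh f_n$ are its points of change of slope and the two ends of the design. A \emph{piece} is an interval between consecutive knots. If $x_0$ is a knot, $[\wh u,\wh v]$ may be either adjacent piece. Derivatives of convex functions are taken from the right. We put
\[
\Delta_f(r)\equiv f(x_0+r)+f(x_0-r)-2f(x_0).
\]
Unless stated otherwise, the positive constants $C,c$ depend only on $\kappa\equiv\sigma/\E|\xi_1|$ and may change between occurrences. The length of an interval $J$ is $|J|$, and $\rightsquigarrow$ denotes weak convergence. References to numbered statements in \cite{DHS} follow the arXiv version of June 2020.

\section{Uniform LNE theory}\label{sec:uniform}

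\subsection{Review of the limit distribution theory}
For even $\alpha\geq2$, let $\mathbb H_\alpha$ be the invelope \cite{GJWa} of $z\mapsto\int_0^z\mathbb B+z^{\alpha+2}$, where $\mathbb B$ is a two-sided Brownian motion. We use the following known result only for statements about limit laws.

\begin{theorem}[{\cite{GJWb,GS}; \cite[Theorems 2.1, 2.4 and Appendix A.1]{DHS}}]\label{thm:known}
Let the errors be sub-Gaussian. Let $f_0$ be convex and $C^\alpha$ near $x_0\in(0,1)$, with $f_0^{(j)}(x_0)=0$ for $2\le j<\alpha$ and $f_0^{(\alpha)}(x_0)>0$. Put $\gamma=\{f_0^{(\alpha)}(x_0)/(\sigma(\alpha+2)!)\}^{2/(2\alpha+1)}$. Then for $i=0,1$,
\[
n^{\frac{\alpha-i}{2\alpha+1}}\big(\wh f_n^{(i)}(x_0)-f_0^{(i)}(x_0)\big)\rightsquigarrow\sigma\gamma^{i+1/2}\,\mathbb H_\alpha^{(i+2)}(0),\qquad T_n^{(i)}\rightsquigarrow\mathbb L_\alpha^{(i)},
\]
where the law of $\mathbb L_\alpha^{(i)}$ depends only on $\alpha$ and $i$. For $\alpha=2$, the process
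$n^{2/5}\{\wh f_n(x_0+n^{-1/5}z)-f_0(x_0)-n^{-1/5}f_0'(x_0)z\}$
converges weakly to $\sigma\gamma^{1/2}\mathbb H_2^{(2)}(\gamma z)$, uniformly on compacta and jointly with its derivative at $0$.
\end{theorem}

\subsection{The local scale of a convex function}
Our finite-sample results are stated under the following assumptions.

\begin{assumption}\label{ass:err}
The errors are i.i.d.\ with mean zero and variance $\sigma^2\in(0,\infty)$.
\end{assumption}

\begin{assumption}\label{ass:f}
The function $f_0$ belongs to the class $\mathcal F_n$ of convex functions on $[0,1]$ that are linear between design points, and $x_0\in(0,1)$.
\end{assumption}

Assumption \ref{ass:f} does not restrict the law of the data. It specifies the target between design points, where $f_0$ is not identified. Define
\begin{align}\label{def:h}
h_n(f)&\equiv n^{-1}\vee\sup\big\{0\le r\le x_0\wedge(1-x_0):\sqrt{nr}\,\Delta_f(r)\le\sigma\big\},\\
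s_n^{(i)}(f)&\equiv\sigma\big/\sqrt{n\,h_n(f)^{2i+1}}.\nonumber
\end{align}
The scale $h_n(f)$ is of order $n^{-1/5}$ if $f''(x_0)>0$, of order $n^{-1/3}$ at a kink, and of order $1$ if $f$ is linear near $x_0$.

\begin{proposition}\label{prop:bench}
Suppose Assumptions \ref{ass:err}--\ref{ass:f} hold, and let $i\in\{0,1\}$.
\begin{enumerate}
\item $\E\big(\wh f_n^{(i)}(x_0)-f_0^{(i)}(x_0)\big)^2\le C s_n^{(i)}(f_0)^2$.
\item Let the errors be Gaussian and $\delta<1/2$. If a CI for $f^{(i)}(x_0)$ has coverage at least $1-\delta$ for all $f\in\mathcal F_n$, then under $f_0$ its length is at least $(1-2\delta)s_n^{(i)}(f_0)/8$ with probability at least $1/2-\delta$.
\end{enumerate}
\end{proposition}

Part (2) is a version of the two-point lower bound of \cite{CLX}. We include it to show that $s_n^{(i)}(f_0)$ is the right benchmark.

\subsection{Uniform LNE theory I: The function and its derivative}

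\begin{theorem}\label{thm:main}
Suppose Assumption \ref{ass:err} holds. Let $i\in\{0,1\}$ and $t\ge1$.
\begin{enumerate}
\item For all $n$, all $f_0\in\mathcal F_n$ and all $x_0\in(0,1)$,
\[
\Prob_{f_0}\big(|T_n^{(i)}|>t\big)\le C\,t^{-1/(4i+2)}.
\]
\item For $x_0=1/2$ and a universal $c>0$,
\[
\liminf_{n\to\infty}\sup_{f_0\in\mathcal F_n}\Prob_{f_0}\big(|T_n^{(i)}|>t\big)\ge c\,t^{-1/(4i+2)}.
\]
The supremum may be restricted to functions with Lipschitz constant at most $2\sigma$.
\end{enumerate}
\end{theorem}

The lower bound holds for every error law, including the Gaussian. Consider the CIs of \cite{DHS},
\[
\mathcal I_n^{(i)}\equiv\Big[\wh f_n^{(i)}(x_0)\pm c_\delta^{(i)}\sigma\big/\sqrt{n(\wh v-\wh u)^{2i+1}}\Big].
\]
With $c_\delta^{(i)}=C\delta^{-(4i+2)}$ they have coverage at least $1-\delta$ for all $n$, $f_0$ and $x_0$, and this order in $\delta$ is necessary. If $\sigma$ is unknown, replacing it by $2\wh\sigma$ lowers the coverage guarantee by at most $\Prob(\wh\sigma<\sigma/2)$.

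\begin{remark}\label{rmk:interp}
Let $f_0$ be any convex function whose interpolant has scale $h_n\ge4/n$. Then Theorem \ref{thm:main}(1) also holds with the value of $f_0$ itself, and with any of its subgradients at $x_0$. For a fixed convex $f_0$ and interior $x_0$, the scale is at least of order $n^{-1/3}$, so this applies for all large $n$.
\end{remark}

The next result shows that these CIs attain the benchmark at each $f_0$.

\begin{theorem}\label{thm:length}
Suppose Assumptions \ref{ass:err}--\ref{ass:f} hold.
\begin{enumerate}
\item For $\eps>0$ we have $\Prob\big(\wh v-\wh u\le\eps h_n(f_0)\big)\le C\eps^{1/4}$. Hence, for $i=0,1$, $|\mathcal I_n^{(i)}|\le2c_\delta^{(i)}\eps^{-i-1/2}s_n^{(i)}(f_0)$ with probability at least $1-C\eps^{1/4}$.
\item If the errors are Gaussian, then $\E|\mathcal I_n^{(0)}|\le Cc_\delta^{(0)}s_n^{(0)}(f_0)$.
\end{enumerate}
\end{theorem}

\subsection{Uniform LNE theory II: The anti-mode}
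Let $m_0$ and $\wh m_n$ be the smallest minimizers of $f_0$ and $\wh f_n$. Let $\wh u_{\rm m}$ and $\wh v_{\rm m}$ be the knots next to $\wh m_n$ on the left and right. A missing neighbour is replaced by $\wh m_n$. Define $\rho_n(f_0)\equiv n^{-1}\vee r$, where $r>0$ is the unique solution of
\[
\big|\{x\in[0,1]:f_0(x)-f_0(m_0)\le\sigma/\sqrt{nr}\}\big|=r.
\]
Up to constants, $r$ is the water-filling radius that serves as the benchmark for the minimizer in \cite{CCZ}.

\begin{theorem}\label{thm:mode}
Let the errors be Gaussian. For all $n$, $f_0\in\mathcal F_n$ and $t\ge1$,
\[
\Prob\big(|\wh m_n-m_0|>t(\wh v_{\rm m}-\wh u_{\rm m})\big)\le Ct^{-1/10},\qquad
\Prob\big(\wh v_{\rm m}-\wh u_{\rm m}>t\rho_n(f_0)\big)\le Ct^{-1/5}.
\]
\end{theorem}

Thus the interval $[\wh m_n\pm c_\delta(\wh v_{\rm m}-\wh u_{\rm m})]$ of \cite{DHS} is honest for a universal $c_\delta$, with no knowledge of $\sigma$. We do not claim that these exponents are sharp. The second bound controls quantiles of the length. The expected length is reported in \cite{CCZ} to be suboptimal.

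\section{A normalization with sub-Gaussian tails}\label{sec:plug}

The large critical values above are needed because $\wh v-\wh u$ may be much larger than $h_n(f_0)$. One can instead apply \eqref{def:h} to the LSE. Put
\[
\widetilde T_n^{(i)}\equiv\big(\wh f_n^{(i)}(x_0)-f_0^{(i)}(x_0)\big)\big/s_n^{(i)}(\wh f_n),\qquad i=0,1.
\]

\begin{theorem}\label{thm:plug}
Let $i\in\{0,1\}$.
\begin{enumerate}
\item Under Assumptions \ref{ass:err}--\ref{ass:f}, $\Prob(|\widetilde T_n^{(i)}|>t)\le Ct^{-2}\log t$ for $t\ge2$. For sub-Gaussian errors the bound is $Ce^{-ct^2}$, with constants depending only on the sub-Gaussian norm of $\xi_1/\sigma$.
\item Under Assumptions \ref{ass:err}--\ref{ass:f}, $\E\,s_n^{(i)}(\wh f_n)\le Cs_n^{(i)}(f_0)$.
\item Under the conditions of Theorem \ref{thm:known} with $\alpha=2$, we have $\widetilde T_n^{(i)}\rightsquigarrow\mathfrak h^{i+1/2}\mathbb H_2^{(i+2)}(0)$, where $\mathfrak h>0$ solves
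\[
\sqrt{\mathfrak h}\,\big\{\mathbb H_2^{(2)}(\mathfrak h)+\mathbb H_2^{(2)}(-\mathfrak h)-2\mathbb H_2^{(2)}(0)\big\}=1.
\]
\end{enumerate}
\end{theorem}

For sub-Gaussian errors and known $\sigma$, the intervals $[\wh f_n^{(i)}(x_0)\pm C\sqrt{\log(2/\delta)}\,s_n^{(i)}(\wh f_n)]$ are therefore honest. Their expected lengths attain the benchmark for both the value and the derivative.

\section{Sharp tail estimates for the limit distributions}\label{sec:tail}

In \cite[Theorem 4.1]{DHS} the tails of $\mathbb H_\alpha^{(2)}(0)$ and $\mathbb H_\alpha^{(3)}(0)$ are bounded by $L\exp(-t^b/L)$ for some $b>0$. The exponent $2+1/\alpha$ is conjectured there for the former. This is the case $i=0$ of the next theorem, in which the constants do not depend on $\alpha$.

\begin{theorem}\label{thm:tail}
There are universal $C,c,t_0>0$ such that for all even $\alpha\ge2$, $i\in\{0,1\}$ and $t\ge t_0$,
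\[
\exp\big(-Ct^{\frac{2\alpha+1}{\alpha-i}}\big)\le\Prob\big(|\mathbb H_\alpha^{(i+2)}(0)|>t\big)\le\exp\big(-ct^{\frac{2\alpha+1}{\alpha-i}}\big).
\]
\end{theorem}

The two tails of the pivotal law decay at different rates.

\begin{theorem}\label{thm:asym}
The law of $\mathbb L_2^{(0)}$ is not symmetric. More precisely,
\[
\limsup_{t\to\infty}\frac{\log\Prob(\mathbb L_2^{(0)}>t)}{t^2}\le-\frac18<-0.124\le\liminf_{t\to\infty}\frac{\log\Prob(\mathbb L_2^{(0)}<-t)}{t^2}.
\]
\end{theorem}

\appendix

\section{Proof of results in Section \ref{sec:uniform}}

\subsection{Preliminaries}
We take $\sigma=1$ and stretch the horizontal axis by the factor $n$, so that the design is $\{0,\dots,n\}$. In these units we write $f$, $\wh f$, $x_0$, $[u,v]$ and $h\ge1$ for the regression function, the LSE, the target point, the piece containing it, and the scale \eqref{def:h} of $f$. Put
\[
e=\wh f-f,\qquad N=v-u,\qquad d=x_0\wedge(n-x_0).
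\]
Then $T_n^{(i)}=N^{i+1/2}e^{(i)}(x_0)$, and $e$ is concave on each piece.

Extend $(\xi_j)$ to an i.i.d.\ sequence on $\mathbb Z$. For an interval $J$, let $\omega(J)$ be the maximum of $|\sum_{j\in J'}\xi_j|$ over subintervals $J'\subset J$. For $r\ge1$ define
\[
Z_x(r)=\sup_{R\ge r}\frac{\omega([x-R,x+R])}{R},\qquad W_x(r)=1+\sqrt r\,Z_x(r).
\]
We omit the subscript when $x=x_0$. Doob's inequality and a sum over dyadic $R$ give
\begin{align}\label{noise}
\E\,\omega(J)^2\le C(1+|J|),\qquad\E\,W_x(r)^2\le C.
\end{align}
For sub-Gaussian errors the same argument gives
\begin{align}\label{noiseSG}
\Prob(W_x(r)>w)\le Ce^{-cw^2}.
\end{align}

Call $\phi\in\R^{n+1}$ \emph{admissible} if its second difference is nonnegative at every design point that is not a knot. Then $\wh f+\eps\phi$ is convex for small $\eps>0$. Hence $\langle\phi,Y-\wh f\rangle\le0$, that is,
\begin{align}\label{kkt}
\langle\phi,e\rangle\ge\langle\phi,\xi\rangle .
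\end{align}
For example, $\phi_j=(k-j)_+\mathbf 1_{\{j\ge a\}}$ is admissible if $a$ is a knot.

The next three results are deterministic. They hold for \emph{any} decomposition $Y=f+\xi$ with $f$ convex and linear between design points, and for any center $x_0$.

\begin{lemma}\label{lem:piece}
If $[a,b]$ is a piece with $b-a\ge2$, then $\max_{[a,b]}e\le20\,\omega([a,b])/(b-a)$.
\end{lemma}

\begin{proof}
Let the design point $p$ maximize $e$ on $[a,b]$, and put $k_-=p-a$ and $k_+=b-p$. Define
\[
K_{p\pm j}=1-\frac{3j}{2k_\pm+1},\qquad1\le j\le k_\pm .
\]
Set $K_p=1$ if $a<p<b$, and set all remaining entries to zero. Since $K_a,K_b\le0$, the vector $-K$ is admissible.

On each side of $p$, the sequence $jK_{p\pm j}$ has sum zero and changes sign at most once, from plus to minus. By concavity, $(e(p)-e(p\pm j))/j$ is nondecreasing in $j$. Hence $\sum_jK_j(e(p)-e(j))\le0$, and \eqref{kkt} gives
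\begin{align}\label{kernel}
e(p)\sum_jK_j\le\langle K,e\rangle\le\langle K,\xi\rangle .
\end{align}
The two sides contribute $k_\pm(k_\pm-1)/(4k_\pm+2)$ to $\sum_jK_j$. This is at least $k_\pm/10$ unless $k_\pm=1$, in which case $K_p=1$. So $\sum_jK_j\ge(b-a)/10$. Finally, $K+1/2$ is unimodal on $[a,b]$ with values in $[0,3/2]$, so $\langle K,\xi\rangle\le2\omega([a,b])$.
\end{proof}

The following is a deterministic counterpart of \cite[Lemma 4.3]{GJWb}.

\begin{lemma}\label{lem:cross}
Let $r\ge1$, and let $J\subset[x_0-r,x_0+r]$ consist of $k\ge1$ consecutive design points. Then $\min_Je\le C(r/k)Z(r)$ and $\max_Je\ge-C(r/k)Z(r)$.
\end{lemma}

\begin{proof}
A set $J'$ of $\ell\ge k/6$ consecutive design points that meets $J$ satisfies
\[
\omega(J')/\ell\le(1+r/\ell)Z(r)\le C(r/k)Z(r).
\]
In each case below we obtain a bound by a multiple of such a ratio.

We first bound the minimum. If some piece that meets $J$ has length at least $2\vee(k/4)$, apply Lemma \ref{lem:piece}. Suppose there is no such piece. If $k\le8$, then all points of $J$ and their neighbours are knots, and we use \eqref{kkt} with $\phi=-\mathbf 1_J$. If $k>8$, the first and last knots $a,b$ in $J$ satisfy $b-a-1\ge k/4$, and we use $\phi=-\mathbf 1_{(a,b)}$.

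We now bound the maximum. If $J$ contains knots $a\le b$ with $b-a+1\ge k/3$, use $\phi=\mathbf 1_{[a,b]}$. Otherwise $J$ contains a run of at least $k/3$ points that are not knots. Let $p$ be a middle point of the run, and let $[a,b]$ be the piece containing it. By concavity, $e\le e(p)$ on $[a,p]$ or on $[p,b]$, say on $[a,p]$. Taking $\phi_j=(p+1-j)_+\mathbf 1_{\{j\ge a\}}$ gives $e(p)\ge-2\omega([a,p])/(p-a+1)$, and $p-a+1\ge k/6$.
\end{proof}

\begin{proposition}\label{prop:oracle}
For $1\le r\le d$,
\begin{align}\label{oracle}
\sup_{|x-x_0|\le r/2}\big(|e(x)|+r|e'(x)|\big)\le C\big\{\Delta_f(r)\wedge\Delta_{\wh f}(r)+Z(r)\big\}.
\end{align}
Moreover, $|e(x_0)|+|e'(x_0)|\le CZ(1)$ for every $x_0\in(0,n)$.
\end{proposition}

\begin{proof}
The last claim and the case $r\le16$ follow from Lemma \ref{lem:cross} with $k=1$. Let $r>16$ and translate $x_0$ to $0$. By Lemma \ref{lem:cross} and continuity, every subinterval of $[-r,r]$ of length $r/4$ contains a point where $|e|\le CZ(r)$. This property is symmetric in the convex functions $f$ and $\wh f$. It therefore suffices to deduce from it the bound with $\Delta_f(r)$.

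Subtract from both functions a line supporting $f$ at $0$. Then $0\le f\le\Delta_f(r)$ on $[-r,r]$. So each subinterval of length $r/4$ contains a point where $|\wh f|\le B\equiv\Delta_f(r)+CZ(r)$. By convexity, $\wh f\le B$ on $[-3r/4,3r/4]$. Choose $y$ with $|y|\le r/4$ and $\wh f(y)\ge-B$. For $|x|\le r/2$, the point $y$ is a convex combination of $x$ and one of $\pm3r/4$, with weight at least $2/5$ on $x$. Thus $\wh f(x)\ge-4B$, and then $|\wh f'(x)|\le20B/r$. Also $|f'(x)|\le2\Delta_f(r)/r$. This proves \eqref{oracle}.
\end{proof}

We record three consequences. Taking $r=h$, or using the last claim if $h=1$, gives
\begin{align}\label{err}
h^{1/2}|e(x_0)|+h^{3/2}|e'(x_0)|\le CW(h).
\end{align}
If $h>1$, the same bound holds at every $x$ with $|x-x_0|\le h/2$. Next, evaluating \eqref{oracle} at $x_0$ and $x_0\pm r/2$ gives
\begin{align}\label{cmp}
\Delta_f(r/2)\le C\big\{\Delta_{\wh f}(r)+Z(r)\big\},\qquad1\le r\le d.
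\end{align}
Since $\Delta_f(r)/r$ is nondecreasing, $\Delta_f(r)\ge rh^{-3/2}$ for $h<r\le d$. Therefore
\begin{align}\label{scale}
rh^{-3/2}\le C\big\{\Delta_{\wh f}(r)+Z(r)\big\},\qquad2h<r\le d.
\end{align}

\subsection{Proof of Proposition \ref{prop:bench}}
Part (1) follows from \eqref{err} and \eqref{noise}.

For part (2), subtract a line so that $f\ge0$ and $f=0$ on $[\lfloor x_0\rfloor,\lfloor x_0\rfloor+1]$. Either $2h>d$ or $\Delta_f(2h)\ge2h^{-1/2}$. So on one side, say the left, we have $x_0-2h<0$ or $f(x_0-2h)\ge h^{-1/2}$. Let $g$ be the interpolant of
\[
f(x)\vee\frac{x_0+2h-x}{4h^{3/2}}.
\]
Then $g$ is convex. At design points, $0\le g-f\le h^{-1/2}$, and $g=f$ outside $[x_0-2h,x_0+2h]$. Hence $\|g-f\|^2\le5$. Also $|g^{(i)}(x_0)-f^{(i)}(x_0)|\ge h^{-i-1/2}/4$.

Put $\eta=1/2-\delta$. The laws of the data under $f$ and $f+\eta(g-f)$ are within $\eta$ in total variation. So under $f$ the CI contains both parameter values with probability at least $1-2\delta-\eta=\eta$. \qed

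\subsection{Proof of Theorem \ref{thm:main}(1) and Remark \ref{rmk:interp}}
Write $W=W(h)$. We prove that
\begin{align}\label{joint}
\Prob(N>Lh,\ W\ge w)\le Cw^{-7/10}L^{-1/4},\qquad L>0,\ w\ge1.
\end{align}
Summing over the ranges $2^k\le W<2^{k+1}$ then gives
\[
\Prob(NW^2>Lh)\le CL^{-1/4}\sum_{k\ge0}2^{k/2-7k/10}\le CL^{-1/4}.
\]
By \eqref{err}, $|T_n^{(i)}|\le C(NW^2/h)^{i+1/2}$, and the theorem follows.

For $L\le2$, \eqref{joint} follows from \eqref{noise}. By symmetry it therefore suffices to show that, for integers $q\ge0$ and $m=2^qh$,
\begin{align}\label{joint2}
\Prob(v-x_0>m,\ W\ge w)\le Cw^{-7/10}2^{-q/4}.
\end{align}

\smallskip\noindent(\textbf{Step 1}). We split the noise by scale. Let $R_j=2^jh$ and $A_0=\omega([x_0-h,x_0+h])$. For $j\ge1$ let
\[
A_j=\omega\big([x_0-R_j,x_0-R_{j-1})\big)+\omega\big((x_0+R_{j-1},x_0+R_j]\big).
\]
Put $d_j=j\wedge|q-j|$, $V_j=A_jR_j^{-1/2}2^{-d_j/4}$ and $V=1\vee\sup_jV_j$. By \eqref{noise},
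\begin{align}\label{Vj}
\Prob(V_j>y/2)\le Cy^{-2}2^{-d_j/2}.
\end{align}
On $\{V\le y\}$, summing over shells with $d_j\le j$ and with $d_j\le|q-j|$ gives, respectively,
\begin{align}\label{Vbound}
\omega([x_0-R,x_0+R])\le CyR^{3/4}h^{-1/4}\quad(R\ge h),\qquad Z(m)\le Cym^{-1/2}.
\end{align}
In particular $W\le CV$. Let $E_y=\{v-x_0>m,\ y/2<V\le y\}$ for $y=1,2,4,\dots$. Then \eqref{joint2} follows once we show
\begin{align}\label{Ey}
\Prob(E_y)\le Cy^{-7/10}2^{-q/4}.
\end{align}

\smallskip\noindent(\textbf{Step 2}). We locate $u$. On $E_y$, let $R=(x_0-u)\wedge m$, so that $\Delta_{\wh f}(R)=0$. If $R>2h$, then \eqref{scale} and \eqref{Vbound} give $Rh^{-3/2}\le Cy(Rh)^{-1/4}$. Thus $R\le C_0y^{4/5}h$ in all cases, and we may take $C_0\ge16$.

If $m\le C_0y^{4/5}h$, then \eqref{Ey} follows from $\Prob(V>y/2)\le Cy^{-2}$. We may therefore assume the opposite. Then $q>4$, and $x_0-u\le C_0y^{4/5}h$ on $E_y$.

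\smallskip\noindent(\textbf{Step 3}). We apply the persistence bound. Put
\[
\tau_j=\lfloor x_0+R_j\rfloor,\qquad s_j=C_1y^{16/5}2^{3j/2}h,
\]
with $C_1$ large. On $E_y$, Step 2 and \eqref{Vbound} give $\tau_j-u+1\le s_j$ and $\omega([u,\tau_j])\le\sqrt{s_j}$. Lemma \ref{lem:piece} gives $e\le20Z(m)\le Cym^{-1/2}$ on $[u,v]$. Hence, for a small $c\le1/4$, Lemma \ref{lem:knot}(1) shows that $E_y$ is contained in each of the events
\[
\mathcal E_j=\begin{cases}\mathcal E(\tau_j,s_j,cmy^{-2}),&j\le q/2,\\ \mathcal E(\tau_0,s_0,c(R_j\wedge m)y^{-2}),&j>q/2.\end{cases}
\]
In both cases $\Prob(\mathcal E_j)\le Cy^{13/10}2^{3d_j/8-q/4}$. In the first case $\mathcal E_j$ uses only errors to the right of $x_0+R_j$. In the second it uses only errors in $(x_0,x_0+R_{j-1}]$. So $\mathcal E_j$ is independent of $V_j$.

For $y=1$, the inclusion $E_1\subset\mathcal E_0$ proves \eqref{Ey}. For $y\ge2$, some $V_j$ exceeds $y/2$ on $E_y$. By \eqref{Vj},
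\[
\Prob(E_y)\le\sum_j\Prob(V_j>y/2)\Prob(\mathcal E_j)\le Cy^{-7/10}2^{-q/4}\sum_j2^{-d_j/8}.
\]
The last sum is bounded uniformly in $q$, which proves \eqref{Ey}.

\smallskip
For Remark \ref{rmk:interp}, let $f$ be the interpolant and $h\ge4$. On the design cell containing $x_0$, all slopes of $f$ and of the original function lie between the slopes of $f$ on the two neighbouring cells. These two slopes differ by at most $2\Delta_f(h)/h\le2h^{-3/2}$. The values and derivatives of the two functions at $x_0$ therefore differ by at most $2h^{-3/2}$. So \eqref{err} remains valid for the original function, and the proof above applies. \qed

\subsection{Proof of Theorem \ref{thm:main}(2)}
Here we return to $[0,1]$. Fix a small $\beta>0$ and use the coordinate $z=x-1/2+2\beta$, so that $x_0$ is the point $z=2\beta$. Let $f_0$ interpolate
\[
(-z)_++n^{-1/2}\beta^{-3/2}(3\beta-z)_+ .
\]
It is $2$-Lipschitz for large $n$. Let $\mathbb B_n$ be the polygonal partial sum process of the $n^{-1/2}\xi_j$, as a function of $z\in[-1,1]$, centered so that $\mathbb B_n(0)=0$. By Donsker's theorem, $\mathbb B_n\rightsquigarrow\mathbb B$.

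\smallskip\noindent(\textbf{Step 1}). We construct a set of paths. Sinai's theorem \cite{Sin} states that $\Prob(\sup_{z\le T}\int_0^z\mathbb B\le1)\asymp T^{-1/4}$ for $T\ge1$. By scaling, $S_T=\{\sup_{0\le z\le T}\int_0^z\mathbb B\le\beta^{3/2}\}$ satisfies $\Prob(S_T)\le C(\beta/T)^{1/4}$ for all $T>0$, and $\Prob(S_1)\ge c\beta^{1/4}$.

If $\sup_{[0,1]}|\mathbb B|>M$, then for some $j\ge0$ the oscillation of $\mathbb B$ on $[2^{-j-1},2^{-j}]$ exceeds $M2^{-j/4}/7$. This oscillation is independent of $S_{2^{-j-1}}$. Hence
\[
\Prob\big(S_1,\ \sup\nolimits_{[0,1]}|\mathbb B|>M\big)\le C\sum_j(2^j\beta)^{1/4}M^{-2}2^{-j/2}\le\Prob(S_1)/2
\]
for a universal $M$. We apply this to $\mathbb B(\beta+\cdot)-\mathbb B(\beta)$. On $[0,\beta]$ we require
\[
\int_0^\beta\mathbb B\le-7\beta^{3/2},\qquad\mathbb B(\beta)\le-6\beta^{1/2},\qquad\sup_{[0,\beta]}|\mathbb B|\le20\beta^{1/2},
\]
which has a positive probability not depending on $\beta$. Let $\eps\le1/8$ be a universal constant, fixed in Step 2, and assume $\beta<\eps/400$. With probability at least $c\beta^{1/4}$ we then have $\sup_{[0,\eps]}|\mathbb B|\le M+1$ and
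\begin{align}\label{pathA}
\int_0^z\mathbb B<-5\beta^{1/2}z\qquad\text{for }\beta\le z\le\eps.
\end{align}
Put $K=(M+2)/\eps$. Independently, with probability bounded below, the increments of $\mathbb B$ on $[-1,0]$ and on $[\eps,1]$ differ from those of $K(z-z^2/2)$ by less than $1$. Then
\begin{align}\label{pathB}
\sup_{|z|\le1}\big|\mathbb B(z)-K(z-z^2/2)\big|<2K\eps .
\end{align}
Conditions \eqref{pathA}--\eqref{pathB} define an open set of paths. So the event $\mathcal A_n$ that $\mathbb B_n$ satisfies them has $\liminf_n\Prob(\mathcal A_n)\ge c\beta^{1/4}$.

\smallskip\noindent(\textbf{Step 2}). We show that the fit is positive. On $\mathcal A_n$, apply Proposition \ref{prop:oracle} with the convex function $f_0+n^{-1/2}K(1-z)$, center $z=1/4$ and radius $1/8$. By \eqref{pathB}, all interval sums of the corresponding noise are at most $5K\eps\sqrt n$ in absolute value, for large $n$. Thus, at $z=1/4$,
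\[
|\sqrt n\,\wh f_n-3K/4|+|\sqrt n\,\wh f_n'+K|\le CK\eps .
\]
Fix $\eps$ so that $C\eps\le1/4$. Then $\wh f_n$ is positive with negative slope at $z=1/4$. By convexity, $\wh f_n>0$ for $z\le1/4$.

\smallskip\noindent(\textbf{Step 3}). We exclude knots in $[\beta,\eps]$. With probability tending to one, there is a knot with $|z|\le n^{-0.3}$. Indeed, if there is none, then \eqref{cmp} centered at $z=0$ gives $n^{-0.3}\le CZ(n^{0.7})$, while $Z(n^{0.7})=O_P(n^{-0.35})$. Let $a$ be the index of such a knot.

Suppose that $\mathcal A_n$ holds and that $k$ is the index of a knot at $z\in[\beta,\eps]$. The vector $-(k-j)_+\mathbf 1_{\{j>a\}}$ is admissible. Since the fit is positive, $\sum_{a<j\le k}(k-j)Y_j\ge0$. On the other hand, uniformly in $k$,
\[
n^{-3/2}\sum_{a<j\le k}(k-j)Y_j\le\int_0^z\mathbb B_n+\tfrac92\beta^{1/2}z+o_P(1)\le-\tfrac12\beta^{3/2}+o_P(1).
\]
Here the term $(-z)_+$ of $f_0$ contributes $O(n^{-0.1})$. So on $\mathcal A_n$, outside an event of vanishing probability, $\wh f_n$ is linear on $[\beta,\eps]$.

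\smallskip\noindent(\textbf{Step 4}). On this event, apply Proposition \ref{prop:oracle} with $f_0$, center $\eps/2$ and radius $\eps/4$. It gives $|\wh f_n|+|\wh f_n'|\le Cn^{-1/2}$ at $z=\eps/2$, and hence at $x_0$ by linearity. But $|f_0^{(i)}(x_0)|=n^{-1/2}\beta^{-i-1/2}$ and $\wh v-\wh u\ge\eps/2$. Thus $|T_n^{(i)}|>c\beta^{-i-1/2}$ for small $\beta$. Taking $\beta$ to be a small multiple of $t^{-2/(2i+1)}$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:length}}
Put $r=\eps h$. Since $N\ge1$, we may assume that $r\ge1$ and that $\eps$ is small. Let $\mathcal K$ be the event that there is a knot within $100r$ of $x_0$. On $\{W(h)\le w\}$ we have $e\le Cwh^{-1/2}$ within $h/2$ of $x_0$. Lemma \ref{lem:knot}(2) and its mirror image involve disjoint sets of errors. Therefore
\begin{align}\label{twosided}
\Prob\big(\mathcal K,\ W(h)\vee W(100r)\le w\big)\le Cw^2\eps^{1/2}.
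\end{align}
As $\{N\le r\}\subset\mathcal K$, the choice $w=\eps^{-1/8}$ and \eqref{noise} prove (1).

For (2), let $w=\log(1/\eps)$ and $L=\eps^{-2/5}$. By \eqref{noiseSG}, the event
\[
G=\{W(100r)\vee W(h)\vee W(Lh)\le w\}
\]
has $\Prob(G^c)\le C\eps^{10}$. On $\{N\le r\}$, let $v^+$ be the knot after $v$. We distinguish two cases.

Suppose that $v^+>x_0+Lh$. On $G$, Lemma \ref{lem:piece} gives $e\le Cw(Lh)^{-1/2}$ on $[v,v^+]$. Apply Lemma \ref{lem:knot}(2) with $m=Lh$ to the right and $m=h/2$ to the left. This case then has probability at most $Cw^2\eps^{1/2}L^{-1/4}$.

Suppose that $v^+\le x_0+Lh$. We use Lemma \ref{lem:stein} with a single block $Q$, formed by the design points within $100r$ of $x_0$. Let $B$ be the hat function with support $[u,v^+]$ and $B(v)=1$. If $v^+-v\le20r$, the last claim of that lemma gives $\|\Pi B\|^2\ge\|B\|^2/2$. Otherwise $B=0$ on $[x_0-100r,x_0-r]$ and $B\ge1/2$ on $[v,v+10r]$. Its squared distance on $Q$ from every affine function is then at least $cr$, while $\|B\|^2\le2Lh$. In both situations $\|\Pi B\|^2/\|B\|^2\ge c\eps/L$.

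By \eqref{err} and $\Delta_f(h)\le h^{-1/2}$, the change of slope of $\wh f$ on $Q$ is at most $CW(h)h^{-3/2}\mathbf 1_{\mathcal K}$. Lemma \ref{lem:stein}, together with \eqref{twosided} on $G$ and the Cauchy--Schwarz inequality on $G^c$, yields
\[
\frac{\eps}{L}\,\Prob(N\le r,\ v^+\le x_0+Lh)\le C\eps^{3/2}\,\E\big[W(h)W(100r)\mathbf 1_{\mathcal K}\big]\le Cw^4\eps^2 .
\]
The two cases give $\Prob(N\le\eps h)\le C\eps^{3/5}\log^4(1/\eps)$. Since $3/5>1/2$, it follows that $\E(h/N)^{1/2}\le C$. \qed

\subsection{Proof of Theorem \ref{thm:mode}}
In the stretched units, write $\wh m$, $\rho\ge1$ and $D=\wh v_{\rm m}-\wh u_{\rm m}\ge1$. Center $Z$ and $W$ at $m_0$, and assume $f(m_0)=0$. By convexity, $f(x)\ge|x-m_0|\rho^{-3/2}$ when $|x-m_0|>\rho$.

\smallskip\noindent(\textbf{Step 1}). We show that
\begin{align}\label{modeerr}
|\wh m-m_0|\le C\rho W(\rho).
\end{align}
Suppose that $R=\wh m-m_0>16\rho$; the other side is symmetric. Lemma \ref{lem:cross} gives $y_1\in[m_0,m_0+R/4]$ and $y_2\in[m_0+R/2,\wh m]$ with $|e(y_j)|\le CZ(R)$. We have $\wh f(y_2)\le\wh f(y_1)$ and $f(y_1)\le f(y_2)/2$. So $R\rho^{-3/2}/2\le f(y_2)\le CZ(\rho)$, as required.

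\smallskip\noindent(\textbf{Step 2}). We prove the second bound. Let $t$ be large, $w=\log t$ and $r=C\rho w$. By \eqref{noiseSG}, we may work on $\{W(\rho)\vee W(r)\vee W(t\rho)\le w\}$. There $\wh m$ is a knot within $r$ of $m_0$. If $D>t\rho$, a piece next to $\wh m$ has length more than $t\rho/2$. On that piece $e\le Cw(t\rho)^{-1/2}$, by Lemma \ref{lem:piece}. Lemma \ref{lem:knot}(2) bounds the probability of this by $Cw(w/t)^{1/4}\le Ct^{-1/5}$.

\smallskip\noindent(\textbf{Step 3}). By \eqref{modeerr} and \eqref{noiseSG}, the first bound follows from
\begin{align}\label{Dsmall}
\Prob(D\le\eps\rho)\le C\eps^{1/9}.
\end{align}
We may assume that $\eps$ is small and $\eps\rho\ge1$. Put $w=\log(1/\eps)$, $\eta=\eps^{1/2}$ and $K=C_2w\eta^{-1/2}$, with $C_2$ large. The interval $[q_-,q_+]=\{f\le K\rho^{-1/2}\}$ has length between $\rho$ and $K\rho$. We first show that
\begin{align}\label{bulk}
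\Prob\big(\wh m\notin[q_-+\eta\rho,\ q_+-\eta\rho]\big)\le Cw\eta^{1/4}.
\end{align}
By symmetry and \eqref{noiseSG}, it suffices to treat the event where $\wh m<q_-+\eta\rho$ and $W(\rho)\vee W_{q_-}(\eta\rho)\le w$. By Lemma \ref{lem:cross}, the right half of $\{f\le\rho^{-1/2}\}$ contains a point where $\wh f\le Cw\rho^{-1/2}$. Since $\wh f$ is nondecreasing to the right of $\wh m$,
\[
e\le\wh f\le Cw\rho^{-1/2}\qquad\text{on }[\wh m,\ q_-+\rho/2].
\]
If $\wh m<q_--\eta\rho$, then $e\le(Cw-K)\rho^{-1/2}$ on all of $[q_--\eta\rho,q_-]$. For large $C_2$ this contradicts Lemma \ref{lem:cross} centered at $q_-$. So $\wh m$ is a knot within $\eta\rho$ of $q_-$, and Lemma \ref{lem:knot}(2) gives \eqref{bulk}.

\smallskip\noindent(\textbf{Step 4}). Cover the design points of $[q_-+3\eta\rho/4,\ q_+-3\eta\rho/4]$ by adjacent blocks $Q_j$ of $\ell=\lceil8\eps\rho\rceil$ points, all lying in $[q_-+\eta\rho/2,\ q_+-\eta\rho/2]$. Apply \eqref{oracle} with radius $\eta\rho/2$ at the two ends of the latter interval. It shows that the total change of slope $\Lambda$ of $\wh f$ over the blocks satisfies $(\E\Lambda^2)^{1/2}\le CK\eta^{-1}\rho^{-3/2}$. Also $\E\max_j\omega(Q_j)^2\le\sum_j\E\,\omega(Q_j)^2\le CK\rho$.

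Suppose that $D\le\eps\rho$ and that $\wh m$ lies in the interval in \eqref{bulk}. The hat function with knots $\wh u_{\rm m},\wh m,\wh v_{\rm m}$ is then nonzero at no more than $\ell/8$ design points, all in the blocks. By Lemma \ref{lem:stein}, this has probability at most $C\eps K^{3/2}/\eta\le Cw^{3/2}\eps^{1/8}$. Together with \eqref{bulk}, this proves \eqref{Dsmall}. \qed

\section{Proof of results in Section \ref{sec:plug}}

\begin{proof}[Proof of Theorem \ref{thm:plug}]
Let $\wh h$ be the scale of $\wh f$ in the stretched units, so that $\widetilde T_n^{(i)}=\wh h^{i+1/2}e^{(i)}(x_0)$. If $\wh h\le2h$, then $|\widetilde T_n^{(i)}|\le CW(h)$ by \eqref{err}. Suppose that $2^jh<\wh h\le2^{j+1}h$ with $j\ge1$. Then $\wh h\le d$ and $\Delta_{\wh f}(\wh h)\le\wh h^{-1/2}$. So \eqref{oracle} and \eqref{scale} with $r=\wh h$ give
\begin{align}\label{plugj}
|\widetilde T_n^{(i)}|\vee2^{3j/2}\le CW(2^jh).
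\end{align}
Hence $\Prob(|\widetilde T_n^{(i)}|>t)\le\sum_{j\ge0}\Prob\big(W(2^jh)\ge c(t\vee2^{3j/2})\big)$. Part (1) now follows from \eqref{noise} and \eqref{noiseSG}.

The bound \eqref{oracle} is symmetric in $f$ and $\wh f$, so \eqref{scale} also holds with their roles exchanged. When $h>2\wh h$ we may take $r=h$ there. Thus $(h/\wh h)^{3/2}\le CW(h)$ in all cases, and (2) follows.

For (3), \eqref{plugj} and $h_n(f_0)\asymp n^{-1/5}$ show that $n^{1/5}h_n(\wh f_n)$ is tight. Hence the limit process $G(z)=\gamma^{1/2}\mathbb H_2^{(2)}(\gamma z)$ of Theorem \ref{thm:known} is almost surely not affine. For a convex $G$ that is not affine, the function $r\mapsto\sqrt r\{G(r)+G(-r)-2G(0)\}$ is continuous and, once positive, increases strictly to infinity. The point where it equals $1$ is therefore unique, and is continuous in $G$ under uniform convergence on compacta. For our $G$ this point is $\mathfrak h/\gamma$. The continuous mapping theorem gives the claim, since the powers of $\gamma$ cancel.
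\end{proof}

\section{Proof of results in Section \ref{sec:tail}}

Take standard Gaussian errors, $x_0=1/2$ and $f_0(x)=A(x-1/2)^\alpha$. We use \emph{local units}: the coordinate is $z=n^{1/(2\alpha+1)}(x-1/2)$, and function values are multiplied by $n^{\alpha/(2\alpha+1)}$. Then $f(z)=Az^\alpha$. For each fixed radius and all large $n$, the bounds \eqref{noiseSG}, \eqref{oracle} and \eqref{cmp} keep their form, up to interpolation errors that tend to zero. We bound probabilities as $n\to\infty$, and pass to the limit laws by Theorem \ref{thm:known} and the portmanteau theorem.

For lower bounds we shift the mean by a continuous, compactly supported $\psi$. The Euclidean norm of this shift tends to $\|\psi\|_{L^2}$. By the Neyman--Pearson lemma, for any events $E_n$,
\begin{align}\label{NP}
\Prob_{f+\psi}(E_n)\ge1/2\quad\Longrightarrow\quad\Prob_f(E_n)\ge\Phi(-\|\psi\|_{L^2})-o(1),
\end{align}
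where $\Phi$ is the standard normal distribution function.

\subsection{Proof of Theorem \ref{thm:tail}}
Let $A=(\alpha+1)(\alpha+2)$, so that $e^{(i)}(0)\rightsquigarrow\mathbb H_\alpha^{(i+2)}(0)$. Note that $A^{1/(\alpha-i)}\asymp1$ uniformly in $\alpha$. By \eqref{oracle},
\[
|e^{(i)}(0)|\le C\{Ar^{\alpha-i}+W(r)r^{-i-1/2}\}+o(1).
\]
Choose $r$ with $CAr^{\alpha-i}=t/3$, so that $r\asymp t^{1/(\alpha-i)}$. Then $|e^{(i)}(0)|>t$ forces $W(r)\ge ctr^{i+1/2}$. Since $t^2r^{2i+1}\asymp t^{(2\alpha+1)/(\alpha-i)}$, the upper bound follows from \eqref{noiseSG}.

For the lower bound, choose $r$ with $Ar^{\alpha-i}=4t$. Put $\tau=Ar^\alpha$ and $g(z)=f(z)\vee\frac\tau2(1+z/r)$. Then $g$ is convex, equals $f$ outside $[-r,r]$, and is linear on $[-r/2,r/2]$. Moreover $g^{(i)}(0)=2t$ and $\|g-f\|_{L^2}^2\le2r\tau^2=32t^2r^{2i+1}$. Under $g$, \eqref{oracle} with radius $r/2$ shows that, with probability at least $1/2$,
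\[
|\wh f^{(i)}(0)-2t|\le Cr^{-i-1/2}\le t/2
\]
for $t\ge t_0$. Now apply \eqref{NP}. \qed

\subsection{Proof of Theorem \ref{thm:asym}}
Let $\alpha=2$ and $A=1$, and let $N$ be the length of the piece at $0$ in local units.

\smallskip\noindent(\textbf{Right tail}). If $N>t$, then $\wh f$ is linear on $[0,t/2]$ or on $[-t/2,0]$. By \eqref{cmp} centered at $\pm t/4$, this has limiting probability at most $Ce^{-ct^5}$. If $N<1/t$ and $T_n^{(0)}>t$, then $e(0)>t^{3/2}$. By Theorem \ref{thm:tail}, this has limiting probability at most $Ce^{-ct^{15/4}}$.

In the remaining case, \eqref{kernel} bounds $T_n^{(0)}$ by the maximum of the centered Gaussian variables
\[
\sqrt{b-a}\,\langle K,\xi\rangle\Big/\sum_jK_j .
\]
The maximum is over indices $a\le p\le b$ such that $[a,b]$ contains $x_0$ and has local length in $[1/t,t]$. Both $\sum_jK_j$ and $\sum_jK_j^2$ equal $(b-a)/4+O(1)$, so the variances tend to $4$ uniformly. Each variable is at most $20\omega([a,b])/\sqrt{b-a}$, and $b-a$ ranges over $O(\log t)$ dyadic scales. By \eqref{noise}, the expected maximum is at most $C\sqrt{\log t}$. Gaussian concentration bounds the limiting probability that the maximum exceeds $t$ by $\exp\{-(t-C\sqrt{\log t})^2/8\}$. This proves the first inequality.

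\smallskip\noindent(\textbf{Left tail}). Let $b_*=5/3$, and define the convex function
\[
g(y)=\begin{cases}-2y-1,&-1\le y\le0,\\ \frac{34}{15}y-1,&0\le y\le b_*,\\ y^2,&\text{otherwise.}\end{cases}
\]
It has kinks at $0$ and $b_*$. Put $\psi(y)=g(y)-y^2$. Then $\psi(0)=-1$ and
\begin{align}\label{ratio}
\frac1{b_*}\int\psi^2=\frac1{5b_*}+\frac{b_*^4}{30}-\frac{b_*^2}6+\frac13<0.248 .
\end{align}
Fix a small $\eta>0$ and $0<\eps\le\eta$. For large $\lambda$, use the coordinate $y=z/\lambda+\eta$ and divide function values by $\lambda^2$. Then $f(y)=y^2$ up to an affine function, which we subtract. The target point is $y=\eta$. As $n\to\infty$ and then $\lambda\to\infty$, the noise term $Z$ at any fixed center and radius tends to zero in probability.

Shift the mean to $g+\eps\chi$, where $\chi(y)=(9-y^2)_+$. We apply the deterministic bounds with the convex function $g$, treating $\eps\chi$ as part of the noise. Then $Z\le C\eps$ at any fixed center and radius, with probability tending to one. By \eqref{cmp}, there are knots $a$ and $b$ within $C\eps$ of $0$ and $b_*$. By \eqref{oracle}, $|\wh f-g|+|\wh f'-g'|\le C\eps$ at $b_*/2$.

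Suppose there is a knot $k\in[\eta/2,b_*-\eta/2]$. On the design points in $(a,b)$, let $\phi$ be the residual of $|y-k|$ after least squares regression on affine functions. Set $\phi=0$ elsewhere. On $(a,b)$ this vector is convex and orthogonal to affine functions, so its sign pattern is $+,-,+$. It follows that $-\phi$ is admissible. It also follows that $\langle\phi,\wh f\rangle\ge0$, by subtracting from $\wh f$ its chord through the two zeros of $\phi$. Hence $\langle\phi,Y\rangle\ge0$.

Now normalize inner products as Riemann sums in $y$. We have $\langle\phi,g\rangle\le C\eps^2$, because on $(a,b)$ the function $g$ differs from a line by $O(\eps)$ on a set of length $O(\eps)$. By the strict concavity of $\chi$ on $[-3,3]$ and compactness in $(a,k,b)$, we have $\langle\phi,\chi\rangle\le-c_\eta<0$ for all small $\eps$. The errors contribute $o_P(1)$, since $\phi$ has bounded variation. If $\eps$ is small enough in terms of $\eta$, then $\langle\phi,Y\rangle<0$, a contradiction.

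So with probability tending to one under the shifted mean, $\wh f$ is linear on $[\eta/2,b_*-\eta/2]$ and $(\wh f-f)(\eta)\le-1+C\eta$. On this event the statistic computed with the original $f$ satisfies
\[
T_n^{(0)}\le-t,\qquad t=\lambda^{5/2}b_*^{1/2}(1-C\eta).
\]
In local units the shift has squared norm $\lambda^5(\int\psi^2+O(\eps))$. Apply \eqref{NP}, let $\lambda\to\infty$ and then $\eta\downarrow0$, and use \eqref{ratio}. This proves the last inequality. \qed

\section{Technical lemmas}

We use the stretched units of Appendix A. The first lemma is a version of the upper bound of \cite{DDG} with an offset and a parabolic barrier. The idea of counting maximizers of a linearly tilted walk is taken from that paper.

\begin{lemma}\label{lem:pers}
Let $I_k=\sum_{j=1}^k(k-j)\xi_j$. For $s,m\ge1$,
\[
\Prob\big(I_k\le s^{3/2}+s^{1/2}k+m^{-1/2}k^2\text{ for all }0\le k\le m\big)\le C(s/m)^{1/4}.
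\]
\end{lemma}

\begin{proof}
Call this probability $p$, and let $S_k=\sum_{j=1}^k\xi_j$. For $X=\sum_ja_j\xi_j$, symmetrization and the inequalities of Khintchine and Jensen give $\E X_-=\E|X|/2\ge c\|a\|$. By the Paley--Zygmund inequality, $\Prob(X\le-c\|a\|)\ge c$. Let $b=\lceil C_3s\rceil$ with $C_3$ large. Harris's inequality for decreasing events then gives
\[
\Prob\big(S_b\le-3\sqrt s,\ I_b\le-2b\sqrt s\big)\ge c .
\]
We may assume that $m$ is an integer and $m\ge2b$. Put $\mu=m^{-1/2}$ and
\[
G=\big\{I_k-\mu k(k-1)\le-k\sqrt s\text{ for all }b\le k\le m\big\}.
\]
We have $I_{b+k}=I_b+kS_b+I_k'$, where $I'$ is a copy of $I$ independent of $(S_b,I_b)$. If $I'$ stays below the barrier in the lemma, then $I_k'\le s^{3/2}+2k\sqrt s+\mu k(k-1)$. Hence $\Prob(G)\ge cp$.

Let $F:\mathbb Z\to\R$ have second differences $\xi_j-2\mu$, with $F(0)=F(1)=0$. Put $D_j=F(j+1)-F(j)$. Call $j\in\{0,2b,4b,\dots\}\cap[0,m-1]$ \emph{good} if $G$ holds for both of the independent sequences $(\xi_{j+1},\xi_{j+2},\dots)$ and $(\xi_j,\xi_{j-1},\dots)$. For good $j$ and $b\le k\le m$,
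\begin{align*}
F(j+k)&\le F(j)+k(D_j-\sqrt s),\\
F(j+1-k)&\le F(j+1)-k(D_j+\sqrt s).
\end{align*}
So if $|\lambda-D_j|<\sqrt s$, every maximizer of $F(x)-\lambda x$ over $\{0,\dots,m\}$ lies in $(j+1-b,j+b)$. These ranges are disjoint for different $j$. Therefore the intervals $(D_j-\sqrt s,D_j+\sqrt s)$, for good $j$, are disjoint too. Comparing lengths and taking expectations gives
\[
\sqrt s\cdot\frac m{2b}\,\Prob(G)^2\le\E\max_{0\le j<m}|D_j|+\sqrt s\le5\sqrt m .
\]
Thus $p^2\le C\sqrt{s/m}$.
\end{proof}

\begin{lemma}\label{lem:knot}
The following statements and their mirror images hold.
\begin{enumerate}
\item Let $\tau\in\mathbb Z$, $s\ge1$ and $m>0$. There is an event $\mathcal E(\tau,s,m)$, determined by $\{\xi_j:\tau<j\le\tau+m\}$, of probability at most $C(s/m)^{1/4}$, which occurs whenever some knot $a\le\tau$ satisfies
\[
\tau-a+1\le s,\quad\omega([a,\tau])\le\sqrt s,\quad e\le m^{-1/2}\text{ on }[a,\tau+m]\subset[0,n].
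\]
\item Let $x\in\R$, $r,w\ge1$ and $m>0$. There is an event determined by $\{\xi_j:j>x+r\}$, of probability at most $Cw(r/m)^{1/4}$, which occurs whenever $W_x(r)\le w$ and some knot $a\in[x-r,x+r]$ has $e\le wm^{-1/2}$ on $[a,x+m]\subset[0,n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s>m$, take the sure event. Otherwise, for $0\le k\le m$, apply \eqref{kkt} with $\phi_j=(\tau+k-j)_+\mathbf 1_{\{j\ge a\}}$. The terms of $\langle\phi,\xi\rangle$ with $j\le\tau$ sum to at least $-(s+k)\sqrt s$. Also $\langle\phi,e\rangle\le m^{-1/2}(s^2+k^2)$. Hence
\[
\sum_{j=1}^k(k-j)\xi_{\tau+j}\le2s^{3/2}+s^{1/2}k+m^{-1/2}k^2,\qquad0\le k\le m.
\]
Let $\mathcal E(\tau,s,m)$ be this event, and apply Lemma \ref{lem:pers} with $2s$ in place of $s$.

(2) We may assume $m\ge2r$. Take $\mathcal E(\lfloor x+r\rfloor,3w^2r,m/(2w^2))$.
\end{proof}

\begin{lemma}\label{lem:stein}
Let the errors be standard Gaussian. Let $Q$ be a union of adjacent blocks $Q_j$, each of $\ell\ge3$ consecutive design points. Let $\Pi$ be the orthogonal projection onto the vectors that vanish outside $Q$ and are orthogonal to affine functions on each block. Let $\Lambda$ be the total change of slope of $\wh f$ inside $Q$. Then
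\[
\E\sup_B\frac{\|\Pi B\|^2}{\|B\|^2}\le C\ell\,\E\big[\Lambda\max_j\omega(Q_j)\big],
\]
where $B$ ranges over the nonzero linear splines whose knots are knots of $\wh f$. Moreover, $\|\Pi B\|^2\ge\|B\|^2/2$ for any vector $B$ supported on at most $\ell/8$ points of $Q$.
\end{lemma}

\begin{proof}
The map $Y\mapsto\wh f$ is Lipschitz. Its Jacobian is almost everywhere the orthogonal projection $P$ onto the space of splines in the statement \cite{MW}. Gaussian integration by parts gives $\E\langle\Pi\xi,\wh f\rangle=\E\operatorname{tr}(\Pi P)$. For each $B$ in that space, $\operatorname{tr}(\Pi P)\ge\|\Pi B\|^2/\|B\|^2$.

Write $\wh f$ as an affine function plus $\sum_ka_k(\cdot-k)_+$ with $a_k\ge0$. The vector $\Pi(\cdot-k)_+$ is zero unless $k$ is interior to a block. In that case it is supported on that block, with supremum and total variation at most $C\ell$. Summation by parts gives $\langle\Pi\xi,\wh f\rangle\le C\ell\Lambda\max_j\omega(Q_j)$, which proves the first claim.

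The projection onto affine functions on a block has entries at most $4/\ell$ in absolute value. So for $B$ as in the second claim, $\|B\|^2-\|\Pi B\|^2\le(4/\ell)\|B\|_1^2\le\|B\|^2/2$.
\end{proof}

\end{document}
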